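\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Quantum modularity of partial theta series: a short proof]
{A short proof of the quantum modularity of partial theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goswami and Osburn showed that certain partial theta series with even or odd
periodic coefficients are quantum modular forms. We give a short,
self-contained proof which treats both parities together and computes no
asymptotic expansion. On the vertical line through a rational number, the
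partial theta series above the real axis and a period integral below it turn
out to be the two halves of one smooth function.
\end{abstract}

\maketitle

\section{Introduction}

A quantum modular form of weight $k$, in the sense of Zagier \cite{z}, is a
function $G$ on $\Q$, or on a subset of $\Q$, whose failure to be modular is
analytic. That is, for each
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in a given
subgroup of $SL_2(\Z)$, the difference $G-G|_{k,\chi}\gamma$ extends
real-analytically to $\R$ minus a finite set. Here $\chi$ is a multiplier and
\[
(G|_{k,\chi}\gamma)(\tau):=\overline{\chi(\gamma)}\,(c\tau+d)^{-k}\,G(\gamma\tau).
\]
Two early examples are the Kontsevich--Zagier series \cite{z1} and the
Witten--Reshetikhin--Turaev invariant of the Poincar\'e sphere \cite{LZ}. Up to
normalization, both are boundary values of partial theta series
\[
\theta_f(z):=\sum_{n\geq 0}f(n)\,e^{\pi i n^2z/M},\qquad
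\Theta_f(z):=\sum_{n\geq 0}nf(n)\,e^{\pi i n^2z/M}\qquad(z\in\HH)
\]
with $f$ periodic. Goswami and Osburn \cite[Theorem 1.1]{GO} established
quantum modularity for a general class of such series. Our aim is to give a
simpler proof of their theorem.

Their setting is the following. The function $f:\Z\to\C$ is even or odd, has
period $M\geq2$, and there is an integer $k_0$ such that
\begin{equation}\label{supp}
f(n)\neq0\ \Longrightarrow\ n\equiv\pm j\ (\mathrm{mod}\ M)\ \text{ with }\
1\leq j\leq \tfrac M2,\ \ j^2\equiv k_0\ (\mathrm{mod}\ 2M).
\end{equation}
This is the condition called ``support $S_f(k_0)$'' in \cite{GO}. It forces
$f(0)=0$. The group $\Gamma_M$ consists of the $\gamma\in SL_2(\Z)$ with
$a\equiv d\equiv1$ and $c\equiv0\pmod{2M}$ for which $bM$ is even. The
multiplier is
\[
\chi(\gamma):=e^{\pi i abk_0/M}\Bigl(\frac{2cM}{d}\Bigr)\varepsilon_d^{-1},
\]
where $(\frac{\cdot}{\cdot})$ is the Kronecker symbol, $\varepsilon_d=1$ for
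$d\equiv1\pmod 4$ and $\varepsilon_d=i$ for $d\equiv 3\pmod4$. We write
$\langle C\rangle=\langle C(n)\rangle_n$ for the mean value of a periodic
function $C$ on $\Z$. Let $B_M$ be the set of rationals in the
$\Gamma_M$-orbit of $i\infty$. Let $A_M$ be the union of $B_M$ and the orbit of
$0$ if $\langle f\rangle=0$, and $A_M:=B_M$ otherwise. We also put
\[
C_\alpha(n):=f(n)\,e^{\pi i n^2\alpha/M},\qquad
Q_f:=\{\alpha\in\Q:\langle C_\alpha\rangle=0\}.
\]

To handle the two parities at once, define $G$, $g$, $k$, $\nu$ and $\lambda$ by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & G & g & k & \nu & \lambda\\ \hline
f\text{ even} & \Theta_f & \theta_f & 3/2 & 0 & -\sqrt{iM}/(2\pi)\\
f\text{ odd} & \theta_f & \Theta_f & 1/2 & 1 & 1/\sqrt{iM}
\end{array}
\]
and, for $\tau$ in the lower half-plane $\HH_-$ and $\gamma\in\Gamma_M$, set
\[
\hat G(\tau):=\lambda\int_{\bar\tau}^{i\infty}\frac{g(w)\,dw}{(w-\tau)^{k}},\qquad
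r_\gamma(\tau):=\lambda\int_{\gamma^{-1}(i\infty)}^{i\infty}\frac{g(w)\,dw}{(w-\tau)^{k}}.
\]
The second formula is used for real $\tau$ as well. Paths in $\HH$ are
hyperbolic geodesics. Powers are principal, except that for real $\tau$ a power
of $c\tau+d$ means its limit from $\HH_-$.

\begin{theorem}\label{main}
The set $Q_f\cup\{i\infty\}$ is $\Gamma_M$-stable. We have $Q_f\supseteq A_M$
for even $f$ and $Q_f=\Q$ for odd $f$. For all $\alpha\in Q_f$ and
$\gamma\in\Gamma_M$, the following hold.
\begin{enumerate}
\item $G$ and $\hat G$ agree to infinite order at $\alpha$: there are
$\beta_j\in\C$ such that, as $y\to0^+$,
\[
G(\alpha+iy)\sim\sum_{j\geq0}\beta_j\,y^j,\qquad
\hat G(\alpha-iy)\sim\sum_{j\geq0}\beta_j\,(-y)^j.
\]
In particular, $G(\alpha):=\lim_{y\to0^+}G(\alpha+iy)$ exists.
\item $\hat G-\hat G|_{k,\chi}\gamma=r_\gamma$ on $\HH_-$, and
$G-G|_{k,\chi}\gamma=r_\gamma$ on $Q_f\setminus\{\gamma^{-1}(i\infty)\}$.
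\item $r_\gamma$ is holomorphic on $\HH_-$, is $C^\infty$ on $\HH_-\cup\R$, and
is real-analytic on $\R\setminus\{\gamma^{-1}(i\infty)\}$.
\end{enumerate}
Thus, with respect to $\Gamma_M$, an even $f$ gives a weight $3/2$ quantum
modular form $\Theta_f$ on $A_M$, while an odd $f$ gives a weight $1/2$ strong
quantum modular form $\theta_f$ on $\Q$, which is in particular a quantum
modular form on $B_M$.
\end{theorem}

\begin{remark}\label{rem}
(i) The last sentence of Theorem \ref{main} is \cite[Theorem 1.1]{GO}.
Statements (1)--(3) include the precise meaning given to it in
\cite[Remark 1.2 (ii), (iii)]{GO}, with the same multiplier and the same
cocycles. They also show that the even case is strong. The series for $G$ does
not converge at rational points, so $G(\alpha)$ is read as a vertical limit, as
in \cite{LZ,z1}.

(ii) The set $Q_f$, which appears in \cite{HLSS}, is the largest possible
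domain. Indeed, for even $f$, Riemann sums over residue classes give
$y\,\Theta_f(\alpha+iy)\to M\langle C_\alpha\rangle/(2\pi)$ as $y\to0^+$.

(iii) The substantial step is to connect $G$ with an integral that lives on the
other side of the real axis. In \cite{GO} the parities are treated separately,
through series of incomplete gamma functions. For odd $f$, the two expansions
in (1) are found in terms of $L$-values, using results of Lawrence and Zagier
\cite{LZ} and of Bringmann and Milas \cite{BM}, and are then compared.
Bringmann and Rolen \cite{BR} make this comparison for cusp forms by means of
Mellin transforms and hypergeometric identities. Other routes to quantum
modularity use completions by error functions \cite{BN}, Borel summation
\cite{HLSS,MR}, or a Poisson formula with signs \cite{Mu}. We replace all of
this by Lemma \ref{glue}: extend the theta function by zero across the real
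axis, and only then take its half-integral. The result is visibly smooth, and
(1) reduces to Taylor's theorem.

(iv) We have not seen this use of extension by zero elsewhere. The other
ingredients are known. False theta functions are written as half-integrals on
$\HH$ in \cite{BN,BKMN}. Lemma \ref{modular} is classical (see
\cite[Proposition 2.1]{Sh}), and we include the usual Gauss sum argument only
for completeness. The manipulations of period integrals behind (2) and (3) are
standard \cite{BCD,LZ,z1}. Beyond basic real and complex analysis, we assume
only Poisson summation and the value of the quadratic Gauss sum.
\end{remark}

Section 2 contains two facts about $g$ and the key lemma. Theorem \ref{main} is
deduced in Section 3, and Section 4 revisits two examples from \cite{GO}.

\section{Preliminaries}

Both facts about $g$ come from one formula. Let $\alpha\in\Q$, let $L$ be a
period of $C_\alpha$, of either sign, and put
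$\widehat C_\alpha(m):=\langle C_\alpha(n)e^{-2\pi imn/L}\rangle_n$. For a
Schwartz function $\phi$, Poisson summation reads
\[
\sum_{n\in\Z}C_\alpha(n)\phi(n)
=\sum_{m\in\Z}\widehat C_\alpha(m)\int_\R\phi(x)\,e^{2\pi imx/L}\,dx.
\]
Take $\phi(x)=x^\nu e^{\pi ix^2\zeta/M}$ with $\zeta\in\HH$. Since $n^\nu f(n)$
is even and vanishes at $0$, we get
\begin{equation}\label{poisson}
2g(\alpha+\zeta)=\Bigl(\frac{iM}{\zeta}\Bigr)^{1/2}\sum_{m\in\Z}
\Bigl(-\frac{Mm}{L\zeta}\Bigr)^{\nu}\,\widehat C_\alpha(m)\,
e^{-\pi iMm^2/(L^2\zeta)}.
\end{equation}

\begin{lemma}\label{modular}
If $\gamma\in\Gamma_M$ and $z\in\HH$, then
$g(\gamma z)=\chi(\gamma)(cz+d)^{2-k}g(z)$.
\end{lemma}

\begin{proof}
As $bM$ is even, \eqref{supp} gives $bn^2\equiv bk_0\pmod{2M}$ whenever
$f(n)\neq0$. This settles the case $c=0$, in which $a=d=1$. For $c\neq0$, take
$\alpha=a/c$ and $L=Mc$, so that
\[
\widehat C_\alpha(m)=\bigl\langle f(n)\,e^{\pi i(an^2-2mn)/(Mc)}\bigr\rangle_n.
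\]
The shift $n\mapsto n+c$ preserves each class modulo $M$ and multiplies the
$n$th term by $e^{2\pi i(n-m)/M}$. Hence only the class $n\equiv m\pmod M$
contributes. Modulo $Mc$, this class consists of the numbers $n=d(m+M\ell)$
with $\ell$ running modulo $c$, and $ad=1+bc$ gives
$an^2-2mn=bcd(m+M\ell)^2+dM^2\ell^2-dm^2$. Therefore
\begin{align*}
\widehat C_\alpha(m)
&=\frac1M\,e^{\pi ibdk_0/M}\bigl\langle e^{\pi idM\ell^2/c}\bigr\rangle_\ell\,
f(m)\,e^{-\pi idm^2/(Mc)}\\
&=\Bigl(\frac{i}{Mc}\Bigr)^{1/2}\chi(\gamma)\,f(m)\,e^{-\pi idm^2/(Mc)}.
\end{align*}
In the last step we used $a\equiv d\pmod{2M}$ and, with $D=2c/M$, Gauss's formula
\[
\bigl\langle e^{2\pi id\ell^2/D}\bigr\rangle_\ell
=\Bigl(\frac{2i}{D}\Bigr)^{1/2}\Bigl(\frac Dd\Bigr)\varepsilon_d^{-1}
\qquad(4\mid D,\ D\neq0,\ \gcd(d,D)=1).
\]
(See \cite[Section 1.5]{BEW} for $d,D>0$. The other signs follow by complex
conjugation.) Now put $\zeta=-1/(c(cz+d))$, so that $\alpha+\zeta=\gamma z$.
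Then \eqref{poisson} becomes
\[
2g(\gamma z)=\chi(\gamma)(cz+d)^{\nu+1/2}\sum_{m\in\Z}m^\nu f(m)\,e^{\pi im^2z/M},
\]
which is the claim because $\nu+\frac12=2-k$.
\end{proof}

Call a function $u$ on $\HH$ \emph{flat} at $\alpha\in\Q$ if
$u(\alpha+\zeta)=O(|\zeta|^N)$ for every $N$ as $\zeta\to0$ in any sector
$\delta\leq\arg\zeta\leq\pi-\delta$ with $\delta>0$. Call it flat at $i\infty$
if $u(-1/\zeta)$ is flat at $0$.

\begin{lemma}\label{flat}
The points of $\Q\cup\{i\infty\}$ at which $g$ is flat are exactly those of
$Q_f\cup\{i\infty\}$. This set is $\Gamma_M$-stable and contains $A_M$. If $f$
is odd, then $Q_f=\Q$.
\end{lemma}

\begin{proof}
If $f$ is odd, then so is every $C_\alpha$, and hence $Q_f=\Q$. For either
parity, the term $m=0$ of \eqref{poisson} is therefore
$(iM/\zeta)^{1/2}\langle C_\alpha\rangle$. The sum of the other terms is
exponentially small in $1/|\zeta|$, because
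$\im(-1/\zeta)\geq(\sin\delta)/|\zeta|$ in the sector. So $g$ is flat at
$\alpha$ if and only if $\alpha\in Q_f$. It is flat at $i\infty$ since $f(0)=0$.

Each $\gamma\in\Gamma_M$ is conformal on the Riemann sphere, so it preserves
non-tangential approach and changes spherical distances by a bounded factor.
The factor $(cz+d)^{2-k}$ has at most polynomial growth. By
Lemma \ref{modular}, flatness of $g$ at $\xi$ thus implies flatness at
$\gamma\xi$. Finally, $C_0=f$, so $0\in Q_f$ when $\langle f\rangle=0$. Hence
$A_M\subseteq Q_f$.
\end{proof}

For $\xi\in\HH\cup Q_f\cup\{i\infty\}$ and $\im\tau\leq0$, define
\[
P_\xi(\tau):=\lambda\int_\xi^{i\infty}\frac{g(w)\,dw}{(w-\tau)^{k}},
\]
so that $\hat G(\tau)=P_{\bar\tau}(\tau)$ and
$r_\gamma=P_{\gamma^{-1}(i\infty)}$. The integrand is holomorphic in $w\in\HH$.
Since
\begin{equation}\label{dist}
|w-\tau|\geq\im w,
\end{equation}
it is flat at every point of $Q_f\cup\{i\infty\}$. Geodesics approach their
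endpoints non-tangentially. So the integral converges, and Cauchy's theorem
applies to any geodesic triangle with vertices in $\HH\cup Q_f\cup\{i\infty\}$.

\begin{lemma}\label{glue}
For $\alpha\in Q_f$, the function
\[
H(y):=\begin{cases}
G(\alpha+iy)&\text{if } y>0,\\
P_\alpha(\alpha+iy)&\text{if } y\leq0
\end{cases}
\]
is $C^\infty$ on $\R$.
\end{lemma}

\begin{proof}
Let $h(z):=\sum_{n\geq1}n^{2-\nu}f(n)\,e^{\pi in^2z/M}$. Thus $h=g$ for odd $f$
and $h=\frac{M}{\pi i}\,g'$ for even $f$. Put
\[
\varphi(t):=\begin{cases}h(\alpha+it)&\text{if }t>0,\\ 0&\text{if }t\leq0.\end{cases}
\]
By Lemma \ref{flat} and Cauchy's estimates on the disc of radius $t/2$ about
$\alpha+it$, each derivative $g^{(j)}(\alpha+it)$ is $O(t^N)$ for every $N$ as
$t\to0^+$. So $\varphi$ is $C^\infty$ on $\R$. Moreover, $\varphi$ and its
derivatives decay exponentially as $t\to+\infty$. Differentiation under the
integral sign now shows that
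\[
I(y):=\frac1{\sqrt M}\int_0^\infty\varphi(y+s)\,\frac{ds}{\sqrt s}
\]
is $C^\infty$ on $\R$. We check that $I=H$.

For $y>0$, integrate termwise. Since
$\int_0^\infty e^{-\pi n^2s/M}s^{-1/2}\,ds=\sqrt M/n$, we obtain
$I(y)=G(\alpha+iy)$. For $y\leq0$, put $\tau=\alpha+iy$ and $w=\tau+is$. Only
$s>-y$ contributes, so
\[
I(y)=\frac1{\sqrt{iM}}\int_\alpha^{i\infty}\frac{h(w)\,dw}{(w-\tau)^{1/2}}.
\]
For odd $f$, this is $P_\alpha(\tau)$ by definition. For even $f$, it is
$P_\alpha(\tau)$ after one integration by parts: the boundary terms vanish by
flatness, and $\frac1{\sqrt{iM}}\cdot\frac M{\pi i}\cdot\frac12=\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $Q_f$ were proved in Lemma \ref{flat}.

(1) Let $H$ be as in Lemma \ref{glue} and let $y>0$. Then $G(\alpha+iy)=H(y)$.
The integrals defining $H(-y)$ and $\hat G(\alpha-iy)$ differ only by the
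segment from $\alpha$ to $\alpha+iy$. So \eqref{dist} and flatness give
\[
\bigl|\hat G(\alpha-iy)-H(-y)\bigr|
\leq|\lambda|\int_0^y|g(\alpha+it)|\,t^{-k}\,dt=O(y^N)
\]
for every $N$. Taylor's theorem for $H$ at $0$ yields (1), with
$\beta_j=H^{(j)}(0)/j!$. In particular,
\begin{equation}\label{value}
G(\alpha)=H(0)=P_\alpha(\alpha).
\end{equation}

(2) Let $w\in\HH$, $\im\tau\leq0$ and $\tau\neq\gamma^{-1}(i\infty)$. Then
\[
(\gamma w-\gamma\tau)^{-k}=(w-\tau)^{-k}\,(cw+d)^k\,(c\tau+d)^k.
\]
Indeed, the two sides have the same square, are continuous and nonzero on this
connected set of pairs $(w,\tau)$, and agree when $w=\bar\tau$. Let
$\tau\in\HH_-\cup Q_f$ and substitute $\gamma w$ for $w$ in the integral
$P_{\gamma\bar\tau}(\gamma\tau)$. By Lemma \ref{modular} and
$d(\gamma w)=(cw+d)^{-2}dw$, the powers of $cw+d$ cancel, and
\[
\overline{\chi(\gamma)}\,(c\tau+d)^{-k}\,P_{\gamma\bar\tau}(\gamma\tau)
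=\lambda\int_{\bar\tau}^{\gamma^{-1}(i\infty)}\frac{g(w)\,dw}{(w-\tau)^k}
=P_{\bar\tau}(\tau)-r_\gamma(\tau),
\]
where the last step is Cauchy's theorem. For $\tau\in\HH_-$, this is the first
identity in (2). For $\tau\in Q_f$, it is the second, by \eqref{value}.

(3) If $c=0$, then $r_\gamma=0$. Otherwise $\rho:=\gamma^{-1}(i\infty)$ lies in
$Q_f$, and
\[
r_\gamma(\tau)=i\lambda\int_0^\infty g(\rho+it)\,(\rho+it-\tau)^{-k}\,dt.
\]
By \eqref{dist}, the $j$th $\tau$-derivative of the integrand is
$O(|g(\rho+it)|\,t^{-k-j})$, uniformly for $\im\tau\leq0$. This bound is
integrable by flatness, so $r_\gamma$ is $C^\infty$ on $\HH_-\cup\R$. Choosing
$\arg(\rho+it-\tau)$ in $(-\frac\pi2,\frac{3\pi}2)$ changes nothing for
$\im\tau\leq0$, and makes the integral holomorphic in $\tau$ off the ray
$\rho+i[0,\infty)$. This ray meets $\HH_-\cup\R$ only at $\rho$, which gives
the remaining two claims.
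\end{proof}

\begin{remark}
The proof did not need the values of the $\beta_j$, but they are easily
recovered. Let $L(s,C):=\sum_{n\geq1}C(n)n^{-s}$. For large
$\operatorname{Re}s$,
\[
\int_0^\infty H(y)\,y^{s-1}\,dy=\Gamma(s)\,(M/\pi)^s\,L(2s+\nu-1,C_\alpha).
\]
Since $H$ is smooth at $0$, the left side continues meromorphically, with at
most a simple pole of residue $\beta_j$ at $s=-j$. Hence
$\beta_j=L(\nu-1-2j,C_\alpha)\,(-\pi/M)^j/j!$. For odd $f$, these are the
expansions found in \cite[Section 2]{GO}.
\end{remark}

\section{Examples}

Two of the examples in \cite{GO} show that, for even $f$, the set $Q_f$ can be
as large as $\Q$ or as small as $B_M$.

\subsection{The torus knots $T(3,2^t)$}
Let $t\geq2$ and $M=3\cdot2^{t+1}$. Let $f$ be $1$ on the classes
$\pm(2^{t+1}-3)$ modulo $M$, $-1$ on the classes $\pm(2^{t+1}+3)$, and $0$
elsewhere. Then \eqref{supp} holds with $k_0=(2^{t+1}-3)^2$. Given
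$\alpha=p/\ell$, choose $u\equiv-1$ modulo the largest power of $3$ dividing
$2M\ell$, and $u\equiv1$ modulo the complementary factor. Then
$u^2\equiv1\pmod{2M\ell}$ and $f(un)=-f(n)$. So $C_\alpha(un)=-C_\alpha(n)$ and
$\langle C_\alpha\rangle=0$. Thus $Q_f=\Q$.

By \cite[Proposition 2.4]{Be}, the Kontsevich--Zagier series $\mathscr F_t$ of
$T(3,2^t)$ satisfies
\[
e^{\pi ik_0\alpha/M}\,\mathscr F_t(e^{2\pi i\alpha})=-\tfrac12\,\Theta_f(\alpha)
\qquad(\alpha\in\Q).
\]
The left side is therefore a quantum modular form of weight $3/2$ for
$\Gamma_M=\Gamma_1(3\cdot2^{t+2})$. This gives \cite[Corollary 4.1]{GO}, on all
of $\Q$.

\subsection{Odd-balanced unimodal sequences}
The example in \cite[Section 4.2]{GO} has $M=2$ and $k_0=1$, and $f$ is the
indicator function of the odd integers. The group $\Gamma_2=\Gamma_1(4)$ has
the three cusps $i\infty$, $0$ and $\frac12$. Neither $C_0=f$ nor
$C_{1/2}=e^{\pi i/4}f$ has mean zero, so $Q_f=A_2=B_2$. By
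Remark \ref{rem} (ii), $\Theta_f$ has no finite vertical limit at any other
rational number.

\begin{thebibliography}{99}

\bibitem{BEW}
B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi sums},
John Wiley \& Sons, New York, 1998.

\bibitem{Be}
C. Bijaoui, H. U. Boden, B. Myers, R. Osburn, W. Rushworth, A. Tronsgard and
S. Zhou, \emph{Generalized Fishburn numbers and torus knots}, J. Combin. Theory
Ser. A \textbf{178} (2021), 105355.

\bibitem{BKMN}
K. Bringmann, J. Kaszian, A. Milas and C. Nazaroglu, \emph{Integral
representations of rank two false theta functions and their modularity
properties}, arXiv:2101.02902.

\bibitem{BM}
K. Bringmann, A. Milas, \emph{$\mathcal W$-algebras, false theta functions and
quantum modular forms, I}, Int. Math. Res. Not. IMRN 2015, no. 21,
11351--11387.

\bibitem{BN}
K. Bringmann, C. Nazaroglu, \emph{A framework for modular properties of false
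theta functions}, Res. Math. Sci. \textbf{6} (2019), Paper No. 30.

\bibitem{BR}
K. Bringmann, L. Rolen, \emph{Half-integral weight Eichler integrals and
quantum modular forms}, J. Number Theory \textbf{161} (2016), 240--254.

\bibitem{BCD}
R. Bruggeman, Y. Choie and N. Diamantis, \emph{Holomorphic automorphic forms
and cohomology}, arXiv:1404.6718.

\bibitem{GO}
A. Goswami, R. Osburn, \emph{Quantum modularity of partial theta series with
periodic coefficients}, Forum Math. \textbf{33} (2021), 451--463;
arXiv:2012.02457.

\bibitem{HLSS}
L. Han, Y. Li, D. Sauzin and S. Sun, \emph{Resurgence and partial theta
series}, Funktsional. Anal. i Prilozhen. \textbf{57} (2023), no. 3, 89--112;
arXiv:2112.15223.

\bibitem{LZ}
R. Lawrence, D. Zagier, \emph{Modular forms and quantum invariants of
$3$-manifolds}, Asian J. Math. \textbf{3} (1999), 93--107.

\bibitem{MR}
E. McSpirit, L. Rolen, \emph{Quantum modular forms and resurgence},
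arXiv:2505.00799.

\bibitem{Mu}
Y. Murakami, \emph{A framework for proving quantum modularity: application to
Witten's asymptotic expansion conjecture}, arXiv:2508.21710.

\bibitem{Sh}
G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2)
\textbf{97} (1973), 440--481.

\bibitem{z1}
D. Zagier, \emph{Vassiliev invariants and a strange identity related to the
Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\bibitem{z}
D. Zagier, \emph{Quantum modular forms}, Quanta of maths, 659--675, Clay Math.
Proc. \textbf{11}, Amer. Math. Soc., Providence, RI, 2010.

\end{thebibliography}
\end{document}
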